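\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\tC}{{\widetilde C}}
\newcommand{\tR}{{\widetilde{\mathcal R}}}
\newcommand{\oR}{{\overline{\mathcal R}}}
\newcommand{\tP}{{\widetilde{\mathcal P}}}
\newcommand{\s}{{\sigma}}
\DeclareMathOperator{\Nm}{Nm}
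\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}

\title{The degree of the Prym map for \'etale cyclic coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bor\'owka, Naranjo, Ortega and Shatsila conjectured that the generic Prym--Torelli theorem holds for \'etale cyclic coverings of degree $d\geq 4$ of curves of genus $g\geq 3$. This is known for $g\geq 7$. We prove that, for $g\geq 3$ and $d\geq 3$, the Prym map is generically injective unless $(g,d)$ is $(3,3)$, $(4,3)$ or $(3,4)$. The first two pairs are known exceptions. For the third we show that the map has degree $2$ onto its image, and we construct the second covering in a general fibre. The conjectured generic injectivity therefore holds with exactly one exception.
\end{abstract}

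\maketitle

\section{Introduction}

A covering of curves $f:\tC\to C$ gives rise to a polarised abelian variety $(P,\Theta_P)$, its Prym variety. Here $P=P(\tC/C)$ is the identity component of the kernel of $\Nm_f:J\tC\to JC$, and $\Theta_P$ is induced by the principal polarisation of $J\tC$. The Prym--Torelli problem asks whether $f$ can be recovered from $(P,\Theta_P)$.

We work over $\CC$. We write $\cR_g[d]$ for the moduli space of connected \'etale cyclic coverings of degree $d$ of curves of genus $g$, and $\cR\cH_g[d]$ for the locus where the base is hyperelliptic. The space $\cR_g[d]$ is irreducible of dimension $3g-3$ and carries the Prym map
$$\cP_g[d]:\cR_g[d]\to\cA^{\delta}_{(g-1)(d-1)},$$
where the type $\delta=(1,\ldots,1,d,\ldots,d)$ has $g-1$ entries equal to $d$.

For $d=2$ this map is generically injective exactly when $g\geq 7$, see \cite{DS,FS}. For $d\geq3$, two failures are known in genus at least $3$: the map $\cP_3[3]$ is not generically finite \cite{LO}, and $\cP_4[3]$ has degree $16$ onto its image \cite{Faber}. The first positive results concerned the hyperelliptic locus \cite{NOS,NOPS,Sha25,BNOS,Sha26}. From their results on this locus, Bor\'owka, Naranjo, Ortega and Shatsila deduced that $\cP_3[d]$ is generically finite for $d\geq4$ \cite[Theorem 1.3]{BNOS}, and they conjectured the generic Prym--Torelli theorem for all $g\geq3$ and $d\geq4$ \cite[Conjecture 1]{BNOS}. Recently Bor\'owka and Shatsila proved generic injectivity for $g\geq7$ and $d\geq3$ \cite{BS}. They recover the curve from the rank one tensors in the tangent space to the image, and they point out that this description fails for $g\leq5$.

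\subsection*{Results and methods}
We compute the degree of the Prym map in all the remaining cases with $g\geq 3$.

\begin{thm}[Theorem \ref{main}]\label{introA}
Let $g\geq3$ and $d\geq3$, with $(g,d)\notin\{(3,3),(4,3),(3,4)\}$. Then $\cP_g[d]$ is generically injective.
\end{thm}

The pair $(3,4)$ lies in the range of the conjecture, and it is a counterexample.

\begin{thm}[Theorem \ref{main34}]\label{introB}
The Prym map $\cP_3[4]$ has degree $2$ onto its image. If $f:\tC\to C$ is general, with deck group $\langle\s\rangle$, then the other covering in its fibre is $\tC'\to\tC'/\langle\s\rangle$, where $\tC'$ is the Prym--Brill--Noether curve $V^2$ of the double covering $\tC\to\tC/\langle\s^2\rangle$.
\end{thm}

In particular, none of the three pairs can be removed from the list in Theorem \ref{introA}.

Our strategy is the one of Donagi--Smith and Friedman--Smith for double coverings \cite{DS,FS}: we extend the Prym map to a proper map and compute one fibre. We choose the fibre through a very general covering of a hyperelliptic curve. Its smooth members are known from \cite{BNOS,Sha25,Sha26}. We show that the local degree at such a covering is one, and then we determine the nodal members. The main tool in both steps is the group of automorphisms of $P$ acting trivially on the kernel of the polarisation, which was used for smooth coverings in \cite{NOS,BNOS,BS}. We take as target the normalisation of the image. This reduces most of the boundary analysis to curves with one node.

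For $(g,d)=(3,4)$ one boundary divisor survives this analysis. We prove that it gives a second sheet by specialising the involution of Donagi and Izadi on double coverings of genus $5$ curves \cite{Donagi,Izadi}.

All our results are generic. We do not decide whether $\cP_g[d]$ is injective at every point, see Remark \ref{open}.

\subsection*{Structure.}
Section 2 fixes the notation and collects known facts. In Section 3 we study the Prym map near the hyperelliptic locus. Section 4 treats coverings of nodal curves and ends with the proof of Theorem \ref{introA}. In Section 5 we prove Theorem \ref{introB}.

\section{Preliminary results}

From now on we assume that
$$g\geq3,\ d\geq4\qquad\text{or}\qquad g\geq5,\ d=3,$$
and we abbreviate the Prym map to $\cP:\cR\to\cA$. Let $\cN$ be the normalisation of the closure of $\cP(\cR)$ in $\cA$. Since $\cR$ is normal, $\cP$ lifts to a morphism $\tP:\cR\to\cN$.

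For $[f:\tC\to C]\in\cR$, let $\s$ be a generator of the deck group and let $\eta\in JC$ be the corresponding line bundle of order $d$. If $C$ is hyperelliptic, we denote by $\iota$ its hyperelliptic involution and by $j$ a lift of $\iota$ to $\tC$. Then $j^2=1$ and $j\s j=\s^{-1}$.

For any polarised abelian variety $(P,\Theta_P)$, let $K(\Theta_P)$ be the kernel of the polarisation and put
$$G(P)=\{\phi\in\Aut(P,\Theta_P)\ :\ \phi|_{K(\Theta_P)}=\mathrm{id}\}.$$
If $\Lambda=H_1(P,\ZZ)$, then $K(\Theta_P)=\Lambda^\vee/\Lambda$. Suppose that $P$ and $P^c$ are complementary subvarieties of a principally polarised abelian variety $J$. Then $K(\Theta_P)=P\cap P^c$ by \cite[\S12.1]{BL}. Hence restriction identifies the group of polarised automorphisms of $J$ fixing $P^c$ pointwise with $G(P)$.

\begin{prop}[{\cite[Proposition 2.1]{BNOS}, \cite[Proposition 2.1]{BS}}]\label{group}
Let $P$ be the Prym variety of $[f:\tC\to C]\in\cR$. If $C$ is not hyperelliptic, then $G(P)=\langle\s\rangle$ has order $d$. If $C$ is hyperelliptic, then $G(P)=\langle\s,-j\rangle$ is dihedral of order $2d$.
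\end{prop}

In both cases $\langle\s\rangle$ is the only cyclic subgroup of order $d$ of $G(P)$, so it is determined by $(P,\Theta_P)$.

Put $V_k=H^0(C,K_C\otimes\eta^k)$ for $k\in\ZZ/d$. Then $T_0^*P=\bigoplus_{k\neq0}V_k$, and $\s$ acts on $V_k$ by $\zeta^k$, where $\zeta$ is a primitive $d$-th root of unity. Let $U$ be the base of a small Kuranishi family of $C$. The Prym map lifts to a local period map $p$ from $U$ to the Siegel space. By \cite[Proposition 4.1]{LO}, its codifferential
\begin{equation}\label{codiff}
m:\Sym^2T_0^*P\longrightarrow H^0(K_C^2)
\end{equation}
is the multiplication of sections on the summands $V_k\cdot V_{-k}$, and is zero on the other summands.

In degree $4$ the Prym variety is glued from two classical ones. Factor $f$ as
$$\tC\xrightarrow{\ \pi\ }Y=\tC/\langle\s^2\rangle\xrightarrow{\ \rho\ }C.$$
The double coverings $\rho$ and $\pi$ are defined by $\varepsilon=\eta^2$ and $\mu=\rho^*\eta$. Let $(A,\Xi_A)$ and $(B,\Xi_B)$ be the principally polarised Prym varieties of $\pi$ and $\rho$. They have dimensions $2g-2$ and $g-1$.

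\begin{lem}\label{gluing}
Let $d=4$. Then $\pi^*$ embeds $B$ in $P$ as $\ker(1+\s)^0$. The addition map $B\times A\to P$ is an isogeny which pulls $\Theta_P$ back to the product of $4\Xi_B$ and $2\Xi_A$. Its kernel is the graph of the isomorphism $\pi^*:B[2]\to\ker(1-\s|_A)$.
\end{lem}

\begin{proof}
We have $\ker\pi^*=\{0,\mu\}$, and $\mu\notin B$ because $\Nm_\rho\mu=\varepsilon\neq0$. The subvarieties $\pi^*B=\ker(1+\s)^0$ and $A=\ker(1+\s^2)^0$ are complementary in $P$, and they carry the stated polarisations by \cite{Mumford}. Comparing Euler characteristics, the addition map has degree $4^{g-1}2^{2g-2}/4^{g-1}=2^{2g-2}$. A point $x\in\pi^*B\cap A$ satisfies $\s x=-x$ and $\s^2x=-x$. So it lies in both $\pi^*B[2]$ and $\ker(1-\s|_A)$. Each of these two groups has order $2^{2g-2}$, the second one because $(1-\s)^2=-2\s$ on $A$. Hence both are equal to $\pi^*B\cap A$.
\end{proof}

\section{Cyclic coverings of hyperelliptic curves}

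Every component of $\cR\cH_g[d]$ has dimension $2g-1$. We first gather what is known about the Prym map on this locus.

\begin{prop}\label{known}
If $(g,d)\neq(5,3)$, there is an irreducible component $\cH$ of $\cR\cH_g[d]$ such that $\cP^{-1}(\cP(h))=\{h\}$ for general $h\in\cH$.

If $(g,d)=(5,3)$, then $\cH=\cR\cH_5[3]$ is irreducible, and the fibre of $\cP$ through a general point of $\cH$ consists of two points. They are given by the Galois closures of the two trigonal maps of the general genus $4$ curve $C_0=\tC/\langle j\rangle$.
\end{prop}

\begin{proof}
By Proposition \ref{group}, a fibre which meets $\cR\cH_g[d]$ is contained in it. The restriction of $\cP$ to $\cR\cH_g[d]$ is generically injective for composite $d\geq6$ \cite[Theorems 1.1 and 1.2]{BNOS}. It is injective for prime $d\geq5$ with $(d-1)(g-1)\geq7$ \cite[Theorem 1.1]{Sha26}, and for $d=3$, $g\geq6$ \cite[Theorem 1.2]{Sha26}. The fibres for $(5,3)$ are described in \cite[Theorem 1.2 and \S4]{Sha26}, where $\cR\cH_5[3]$ is identified with a Hurwitz space of simply branched triple coverings of $\PP^1$. Such a space is irreducible.

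Let $d=4$, and write $\varepsilon$ as a combination of $2r$ Weierstrass points with $1\leq r\leq(g+1)/2$. The coverings with $r=1$ form a component $\cH$ on which $\cP$ is injective \cite[Theorem 5.2]{Sha25}. By \cite[\S7]{Mumford}, $B$ is a product of two Jacobians of dimensions $r-1$ and $g-r$, so $(B,\Xi_B)$ is indecomposable exactly when $r=1$. By Lemma \ref{gluing}, $(B,\Xi_B)$ is determined by $(P,\Theta_P)$. Hence a fibre through a point of $\cH$ meets no other component.
\end{proof}

We fix this component $\cH$ for the rest of the paper. For a hyperelliptic curve, write $q=q^++q^-$ for the decomposition of $q\in H^0(K_C^2)$ into eigenvectors of $\iota$. The space $H^0(K_C^2)^+$ is cotangent to the hyperelliptic locus $U^\iota\subset U$, and $H^0(K_C^2)^-$ has dimension $g-2$.

\begin{lem}\label{odd}
For every covering in $\cR\cH_g[d]$ there is a non-zero $k\in\ZZ/d$ such that the differentials $(st)^-$, with $s\in V_k$ and $t\in V_{-k}$, span $H^0(K_C^2)^-$.
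\end{lem}

\begin{proof}
Let $|H|$ be the $g^1_2$. The surface $C-C\subset JC$ consists of the classes $D-H$ with $D$ effective of degree $2$. Since $g\geq3$, for such a $D$ every member of $|D+H|$ contains a member of $|H|$.

We claim that one of $\eta,\eta^2,\eta^3$ lies outside $C-C$. Otherwise $\eta=\cO(D-H)$ with $D\notin|H|$, and $2D$ contains a member of $|H|$. So $D=w+x$ with $w$ a Weierstrass point. The point $x$ is not a Weierstrass point, as $\eta^2\neq\cO$. Now $\eta^3=\cO(w+3x-2H)$, and $w+3x$ contains no member of $|H|$. This is a contradiction.

Choose $k$ with $\eta^k\notin C-C$, and let $E$ be the direct image of $K_C\otimes\eta^k$ on $\PP^1$. Then $H^1(E(-1))=H^0(\eta^{-k}(H))^*=0$. Hence $E=\cO(a)\oplus\cO(b)$ with $a,b\geq0$ and $a+b=g-3$, and $\bigwedge^2V_k\to H^0(\det E)$ is surjective. For $s,s'\in V_k$ we have $js'\in V_{-k}$ and
$$2(s\cdot js')^-=s\cdot js'-s'\cdot js.$$
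The right hand side defines a non-zero alternating $\cO_{\PP^1}$-bilinear map on $E$. So it induces an injection $H^0(\det E)\to H^0(K_C^2)^-$. Both spaces have dimension $g-2$, and the lemma follows.
\end{proof}

\begin{prop}\label{local}
Let $h\in\cH$ be very general. Then the local period map is an immersion at $h$, and $\tP:\cR\to\cN$ is a local analytic isomorphism at $h$. In particular, $\cP$ is generically finite.
\end{prop}

\begin{proof}
By Proposition \ref{known}, $\cP|_\cH$ is generically finite, so $p|_{U^\iota}$ is an immersion at $h$. The image of \eqref{codiff} is $\iota$-stable, so it contains $H^0(K_C^2)^+$. By Lemma \ref{odd} it contains $H^0(K_C^2)^-$ as well. Thus $p$ maps $U$ isomorphically onto a smooth germ $S$ in the Siegel space.

Near $\cP(h)$, the space $\cA$ is the quotient of the Siegel space by the finite group $\Aut(P,\Theta_P)$. The image of $S$ is an analytic branch of the closure of $\cP(\cR)$. The germ of $\cN$ at $\tP(h)$ is the normalisation of this branch, that is, the quotient of $S$ by its stabiliser in $\Aut(P,\Theta_P)$. The germ of $\cR$ at $h$ is $U/\langle\iota\rangle$. So we must show that every $\gamma\in\Aut(P,\Theta_P)$ preserving $S$ acts on $S$ as $1$ or as $\iota$. All groups involved are finite, so it suffices to check this on the cotangent space $H^0(K_C^2)$. Note that $m$ is $\gamma$-equivariant.

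The element $\gamma$ normalises $G(P)$ and $\langle\s\rangle$. Hence it permutes the spaces $V_k$, sending opposite characters to opposite characters, and $j\gamma=\gamma j\s^i$ for some $i$. As $\s$ acts trivially on $S$, the actions of $\gamma$ and $\iota$ on $S$ commute. Since $h$ is very general and the modular group is countable, $\gamma$ fixes $p(U^\iota)$ pointwise. So $\gamma$ is the identity on $H^0(K_C^2)^+$.

Take $k$ as in Lemma \ref{odd}, let $s\in V_k$ and $t\in V_{-k}$, and put $q=st$. The differentials $s\cdot js$ and $t\cdot jt$ lie in $H^0(K_C^2)^+$, so
$$\gamma s\cdot j\gamma s=\zeta^{ik}\gamma(s\cdot js)=\zeta^{ik}\,s\cdot js,\qquad \gamma t\cdot j\gamma t=\zeta^{-ik}\,t\cdot jt.$$
Multiplying, we get $\gamma q\cdot\iota\gamma q=q\cdot\iota q$ in $H^0(K_C^4)$. Since $q\cdot\iota q=(q^+)^2-(q^-)^2$ and $\gamma q^+=q^+$, it follows that $\gamma q^-=\pm q^-$. The variety $V_k\times V_{-k}$ is irreducible, so one sign works for all $(s,t)$. By Lemma \ref{odd}, $\gamma=\pm1$ on $H^0(K_C^2)^-$, as required.
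\end{proof}

Passing to $\cN$ separates the two points that appear when $(g,d)=(5,3)$.

\begin{lem}\label{interior}
If $h\in\cH$ is very general, then $h$ is the only point of $\cR$ over $\tP(h)$.
\end{lem}

\begin{proof}
By Proposition \ref{known} we may assume that $(g,d)=(5,3)$. Let $h'\in\cR$ satisfy $\tP(h')=\tP(h)$. Then $h'$ is also a very general point of $\cH$, and the two points define the same branch. So there is an isomorphism of the polarised Prym varieties which identifies the germs $S$ and $S'$, and hence the kernels of the maps \eqref{codiff}. We choose $\s'$ and $j'$ corresponding to $\s$ and $j$. The subvariety $\Image(1+j)\subset P$ is $JC_0$ with twice its principal polarisation. By the Torelli theorem, the isomorphism therefore identifies the canonical models of $C_0$ and $C_0'$.

Every $\omega\in H^0(K_{C_0})$ is uniquely written as $s+js$ with $s\in V_1$. The isomorphism respects the kernel of
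$$\textstyle\bigwedge^2H^0(K_{C_0})\to H^0(K_C^2)^-,\qquad \omega\wedge\omega'\mapsto s\cdot js'-s'\cdot js.$$
For general $x\in\tC$, the functionals $\omega\mapsto s(x)$ and $\omega\mapsto(js)(x)$ span the same space as the evaluations at $x,\s x,\s^2x$. Projectively, this is the line spanned by a divisor of the trigonal pencil. So the annihilator of the kernel is spanned by the Pl\"ucker vectors of these lines. They form one ruling of the quadric containing $C_0$, and the two rulings span different planes in $\PP^5$. Hence $h$ and $h'$ come from the same pencil, and $h'=h$.
\end{proof}

\section{Cyclic coverings of nodal curves}

We now make $\tP$ proper, as Beauville did for double coverings \cite{Beauville}. Let $\oR$ be the normalisation of $\overline{\cM}_g$ in the function field of $\cR$. Locally it is a finite quotient of a polydisc, in which the boundary is a union of coordinate hyperplanes, one for each node. By Borel's extension theorem \cite{Borel}, $\cP$ extends to a morphism from $\oR$ to the Satake compactification of $\cA$. Let $\tR\subset\oR$ be the preimage of $\cA$. It is a normal variety, and we obtain a proper, surjective, generically finite morphism
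$$\tP:\tR\to\cN.$$

We recall the standard description of the limits. Let $b\in\oR$ lie over a stable curve $C_b$, and let $f:\tC\to C$ be a nearby smooth covering. Contracting the vanishing cycles on $C$ and their lifts to $\tC$ gives an admissible covering $\tC_b\to C_b$. Let $f^\nu:\tC^\nu\to C^\nu$ be the induced map of normalisations, which may be disconnected. Put
$$\Lambda=\ker f_*\subset H_1(\tC,\ZZ),\qquad \Lambda^\nu=\ker f^\nu_*\subset H_1(\tC^\nu,\ZZ),$$
and let $W\subset H_1(\tC,\ZZ)$ be spanned by the lifted vanishing cycles. By the Picard--Lefschetz formula, the local monodromy on $\Lambda$ is finite exactly when $\Lambda\perp W$, that is, when $\s$ acts trivially on $W$. This is the condition for $b$ to lie in $\tR$. In that case $\Lambda$ embeds isometrically in $W^\perp/W=H_1(\tC^\nu,\ZZ)$ as a sublattice of finite index of $\Lambda^\nu$, and the limit Hodge structure is the induced one. In other words, the abelian variety $P_b$ attached to $b$ comes with an isogeny
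$$P_b\to P^\nu:=P(\tC^\nu/C^\nu),$$
and its polarisation is pulled back from $P^\nu$. Moreover, $\s$ is an element of order $d$ of $G(P_b)$.

\begin{lem}\label{onenode}
Let $b\in\tR$ and assume that $C_b$ has exactly one node. Then $P_b=P^\nu$, and one of the following holds.
\begin{itemize}
\item[$(\mathrm I_e)$] The curve $C^\nu$ is connected of genus $g-1$. For some $e\mid d$, the curve $\tC^\nu$ consists of $d/e$ copies of a connected cyclic covering of $C^\nu$ of degree $e$, totally ramified over the two preimages of the node.
\item[$(\mathrm{II})$] We have $C^\nu=C_1\sqcup C_2$, and $\tC^\nu$ consists of a connected \'etale covering of $C_1$ and $d$ copies of $C_2$.
\end{itemize}
\end{lem}

\begin{proof}
The space $W_\QQ$ is the first cohomology of the dual graph of $\tC_b$, and its invariant part is that of the dual graph of $C_b$. So the two graphs have the same first Betti number.

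Suppose that the node is non-separating. Let $e$ and $e'$ be the orders of the stabilisers of a component and of a node of $\tC_b$. Then $d/e'-d/e+1=1$, so $e=e'$, which is case $(\mathrm I_e)$. The pullback $JC^\nu\to J\tC^\nu$ is injective by \cite[Proposition 11.4.3]{BL}. Hence $\Lambda^\nu$ is the orthogonal complement of a primitive sublattice of discriminant $d^{2g-2}$. It thus has the same discriminant as $\Lambda$, and $\Lambda=\Lambda^\nu$.

Suppose that the node is separating. The vanishing cycle is homologous to zero, so $\tC_b$ has $d$ nodes. Its dual graph is a tree, so the numbers of components over $C_1$ and $C_2$ are two divisors of $d$ with sum $d+1$. They must be $1$ and $d$. Here $W=0$, so again $\Lambda=\Lambda^\nu$.
\end{proof}

Let $b\in\tR$ and choose a node of $C_b$. Smoothing all the other nodes gives points arbitrarily close to $b$, which fill an open subset of a boundary divisor. We call their type in Lemma \ref{onenode} the \emph{type} of the node, or of the divisor.

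\begin{lem}\label{total}
Let $h\in\cH$ be very general. There is no $b\in\tR\setminus\cR$ with $P_b\simeq\cP(h)$ all of whose nodes are of type $(\mathrm I_d)$.
\end{lem}

\begin{proof}
Let $b$ be such a point. We will show that $P_b$ belongs to one of finitely many families of dimension at most $2g-2$, which do not depend on $h$. This is enough, because $\dim\cP(\cH)=2g-1$.

Let $C_1,\ldots,C_c$ be the components of $C^\nu$. Let $g_i$ be the genus of $C_i$, and let $r_i\geq1$ be the number of its points lying over nodes. The preimage $\tC_i$ of $C_i$ is connected and totally ramified over these $r_i$ points.

By Proposition \ref{group}, there is an involution $\psi\in G(P_b)$ with $\psi\s\psi=\s^{-1}$. It acts trivially on $\Lambda^\vee/\Lambda$, and
$$\Lambda\subset\Lambda^\nu\subset(\Lambda^\nu)^\vee\subset\Lambda^\vee.$$
So $\psi$ preserves $\Lambda^\nu$ and lies in $G(P^\nu)$. It therefore extends to a polarised involution of $\prod_iJ\tC_i$ which is the identity on $\prod_i JC_i$ and conjugates $\s$ to $\s^{-1}$. This involution permutes the indecomposable factors $J\tC_i$. We bound the number of moduli of $P^\nu=\prod_iP(\tC_i/C_i)$ by the sum of the numbers
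$$n_i=2g_i-1+r_i/2.$$

Suppose that $\psi$ exchanges $J\tC_i$ and $J\tC_{i'}$. Then $g_i=g_{i'}=0$ and $r_i=r_{i'}$. The two factors of $P^\nu$ are isomorphic, so together they depend on at most $r_i-3<n_i+n_{i'}$ moduli.

Suppose that $\psi$ preserves $J\tC_i$. If $(g_i,r_i)=(0,3)$, there are no moduli. Otherwise $\tC_i$ has genus at least $2$. By the Torelli theorem, $\pm\psi$ is induced by an automorphism $a$ of $\tC_i$ with $a^2=1$ and $a\s a=\s^{-1}$. The stabiliser of a point in $\Aut(\tC_i)$ is cyclic and $\s\neq\s^{-1}$, so $a$ fixes no ramification point. Thus $a$ descends to an involution of $C_i$ which acts as $\pm1$ on $JC_i$ and permutes the $r_i$ branch points freely. If the quotient is $\PP^1$, then the covering is determined up to finitely many choices by $2g_i+2+r_i/2$ points of $\PP^1$, which gives $n_i$ moduli. Otherwise $g_i=1$ and the involution is a translation, which gives $r_i/2<n_i$ moduli.

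Let $\beta=\frac12\sum r_i-c+1$ be the first Betti number of the dual graph of $C_b$. The nodes are non-separating, so $\beta\geq1$. Since $g=\sum g_i+\beta$, we get
$$\sum_in_i=2g-1-\beta\leq2g-2.$$
Finally, the index of $\Lambda$ in $\Lambda^\nu$ is at most $d^{g-1}$, so $P^\nu$ determines $P_b$ up to finitely many choices.
\end{proof}

\begin{prop}\label{boundary}
Let $h\in\cH$ be very general, and suppose that $b\in\tR\setminus\cR$ satisfies $\tP(b)=\tP(h)$. Then $(g,d)=(3,4)$ and $b$ lies on a divisor of type $(\mathrm I_2)$.
\end{prop}

\begin{proof}
By Proposition \ref{local}, the image of a small neighbourhood of $h$ is a neighbourhood of $\tP(h)$. Hence every point $b'$ close to $b$ has the same image in $\cN$ as a smooth covering close to $h$. Proposition \ref{group} now gives
\begin{equation}\label{bound}
|G(P_{b'})|\leq2d,\qquad\text{and equality implies }\ \tP(b')\in\tP(\cH).
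\end{equation}
By Lemma \ref{total}, $b$ lies on an irreducible boundary divisor $\Delta$ whose type is not $(\mathrm I_d)$. We take for $b'$ a general point of $\Delta$ close to $b$, and use the notation of Lemma \ref{onenode} for $b'$.

\emph{Type $(\mathrm I_e)$ with $1<e<d$.} Put $k=d/e$. The wreath product $(\ZZ/e)^k\rtimes\mathfrak S_k$ acts faithfully on $J\tC^\nu$ and fixes $JC^\nu$ pointwise. So it embeds in $G(P_{b'})$, and $e^kk!\leq2ek$. This forces $e=k=2$, so $d=4$ and equality holds in \eqref{bound}. Consequently $\dim\tP(\Delta)\leq2g-1$.

Assume that $g\geq4$, so that $C^\nu$ is not hyperelliptic. The double covering of $C^\nu$ is given by a line bundle $L$ with $L^2=\cO(x+y)$, where $x\neq y$. The codifferential of the period map along $\Delta$ has the same image as the multiplication map
$$\Sym^2H^0(K_{C^\nu})\oplus\Sym^2H^0(K_{C^\nu}\otimes L)\to H^0(K_{C^\nu}^2(x+y)).$$
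The first summand maps onto $H^0(K_{C^\nu}^2)$ by Noether's theorem. Since $C^\nu$ is not hyperelliptic, $h^0(L)=0$, and so $K_{C^\nu}\otimes L$ separates $x$ and $y$ by Riemann--Roch. The multiplication map is therefore surjective, and $\dim\tP(\Delta)=3g-4>2g-1$. This contradiction shows that $g=3$, which is the case allowed by the statement.

\emph{Types $(\mathrm I_1)$ and $(\mathrm{II})$.} Here $\tC^\nu$ contains $d$ copies of a curve $D$ of positive genus. Permuting them gives $\mathfrak S_d\subset G(P_{b'})$. So $d=3$ and equality holds in \eqref{bound}. In type $(\mathrm{II})$ the curve $C_1$ must be elliptic, since otherwise the deck group of its covering would give further elements of $G(P_{b'})$. In both types, then, $D$ is a general curve of genus $g-1$ and
$$P_{b'}=\ker(JD^3\xrightarrow{\ +\ }JD).$$
For any involution $t\in G(P_{b'})=\mathfrak S_3$, the image of $1-t$ is $JD$ with twice its principal polarisation, so $P_{b'}$ determines $D$. Hence $3g-6=\dim\tP(\Delta)\leq2g-1$. Since $d=3$, we have $g\geq5$. So $g=5$, and $\tP(\Delta)$ and $\tP(\cH)$ have the same closure $\cN_0$.

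The general fibre of the map $\Delta\dashrightarrow\cM_4$, $b'\mapsto D$, is irreducible. Indeed, it parametrises pairs of points of $D$ in type $(\mathrm I_1)$, and points of $D$ together with an elliptic curve with a subgroup of order $3$ in type $(\mathrm{II})$. This fibre is contracted in $\cA$, and hence also in $\cN$. So $\cN_0\to\cA$ is generically injective. But by Proposition \ref{known} and Lemma \ref{interior} it has degree $2$ onto its image. Hence these two types do not occur.
\end{proof}

\begin{thm}\label{main}
Let $g\geq3$ and $d\geq3$, with $(g,d)\notin\{(3,3),(4,3),(3,4)\}$. Then the Prym map
$$\cP_g[d]:\cR_g[d]\to\cA^{\delta}_{(g-1)(d-1)}$$
is generically injective.
\end{thm}

\begin{proof}
Let $h\in\cH$ be very general. By Lemma \ref{interior} and Proposition \ref{boundary}, $h$ is the only point of $\tR$ over $\tP(h)$. As $\tP$ is proper, the preimage of a small neighbourhood of $\tP(h)$ lies in any prescribed neighbourhood of $h$. There $\tP$ is injective by Proposition \ref{local}. So $\tP$ has degree one, and $\cP$ is birational onto its image.
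\end{proof}

\section{Cyclic coverings of degree 4 of genus 3 curves}

In this section $(g,d)=(3,4)$, and we use the notation of Lemma \ref{gluing}. The curve $Y$ has genus $5$, the variety $A$ is a fourfold, and $B$ is a surface. We begin with some classical facts.

Let $Y$ be a curve of genus $5$ which is neither hyperelliptic nor trigonal. The singular quadrics containing its canonical model form a plane quintic $\Gamma(Y)$ with at worst nodes. The nodes are the quadrics of rank $3$, and they correspond to the theta characteristics of $Y$ with two sections. The rulings of the quadrics give a double covering $W^1_4(Y)\to\Gamma(Y)$, which is \'etale away from the nodes \cite[Chapter VI, Exercises F]{ACGH}. A curve of genus $5$ with a fixed point free involution is never trigonal, because its unique $g^1_3$ would contain an invariant divisor of odd degree.

Suppose that $\rho:Y\to C$ is an \'etale double covering of a smooth plane quartic. By \cite{Bruin}, there are ternary quadratic forms $q_i$ such that $C$ is given by $q_1q_3=q_2^2$, and $Y\subset\PP^4$ by
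$$q_1=u^2,\qquad q_2=uv,\qquad q_3=v^2.$$
Hence $\Gamma(Y)=Q\cup T$, where $Q$ is the conic $a_2^2=4a_1a_3$ and $T$ is the cubic $\det(\sum a_iq_i)=0$. If $Q\cap T$ consists of six points, then $B$ is the Jacobian of the double covering of $Q$ branched there \cite{Bruin}. For general $\rho$, the cubic $T$ is smooth and the six points are general on $Q$. In particular, $\Gamma(Y)$ then has no non-trivial automorphisms.

For an \'etale double covering $\pi:X\to Y$ of a curve of genus $5$, consider the Prym--Brill--Noether locus
$$V^2(\pi)=\{L\in\Pic^8(X)\ :\ \Nm_\pi L=K_Y,\ h^0(L)\text{ is odd and at least }3\}.$$
It lies in a translate of $P(X/Y)$ and is preserved by the covering involution. Near a point with $h^0(L)=3$ it is defined by three equations, also in families \cite{Welters}. If $Y$ is not hyperelliptic, the differentials of these equations are independent unless $L=\pi^*M\otimes\cO(D)$ with $h^0(M)\geq2$ and $D\geq0$, see \cite[Lemma 3.1]{Horing} and \cite[\S2.3]{LNR}.

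\begin{thm}[{Donagi \cite[\S5]{Donagi}, Izadi \cite[\S3]{Izadi}}]\label{DI}
Let $\pi:X\to Y$ be a general \'etale double covering of a curve of genus $5$, defined by $\mu\in JY[2]$.
\begin{enumerate}[(i)]
\item The locus $X'=V^2(\pi)$ is a smooth connected curve of genus $9$ on which the covering involution acts freely. If $Y'$ is the quotient, then the inclusion of $X'$ in a translate of $P(X/Y)$ induces an isomorphism $P(X'/Y')\simeq P(X/Y)$ of principally polarised abelian varieties, under which it becomes the Abel--Prym map.
\item We have $\Gamma(Y')\simeq\Gamma(Y)$. Under this identification, the pullback of the covering $W^1_4(Y')\to\Gamma(Y)$ to $W^1_4(Y)$ is the restriction of the \'etale double covering of $\Pic^4(Y)$ defined by $\mu$.
\end{enumerate}
\end{thm}

Part (ii) restates Donagi's definition of his involution. If $\nu,\nu'\in J\Gamma(Y)[2]$ define the two coverings of the quintic, then $JY$ is the Prym variety of $\nu$, with Abel--Prym curve $W^1_4(Y)$, and $\mu$ is the pullback of $\nu'$. The description of the involution by $V^2$ is Izadi's.

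The coverings we need are not general, since their quintics are reducible. We show that the construction nevertheless applies to them.

\begin{lem}\label{construction}
Let $[f]\in\cR_3[4]$ be general, and put $\tC'=V^2(\pi)$. Then $\tC'$ is a smooth connected curve of genus $9$, and $\s$ generates a group of order $4$ acting freely on it. So $f':\tC'\to C'=\tC'/\langle\s\rangle$ is a point of $\cR_3[4]$. Denote the objects attached to $f'$ by primes. Then there are polarised isomorphisms $A'\simeq A$ and $B'\simeq B$, and the first one is canonical and commutes with $\s$.
\end{lem}

\begin{proof}
The curves $C$, $Y$ and $\tC$ are not hyperelliptic, and $Y$ is not trigonal. By Clifford's theorem, $h^0(L)=3$ for all $L\in\tC'$. Suppose that $L$ is a singular point of $\tC'$, or is fixed by $\s^2$. In either case $L=\pi^*M$ for a theta characteristic $M$ of $Y$ with $h^0(M)=2$. There are six such $M$, one for each node of $\Gamma(Y)$. They are the bundles $\rho^*\kappa$, where $\{\kappa,\kappa\otimes\varepsilon\}$ runs over the six pairs of odd theta characteristics of $C$ differing by $\varepsilon$. But
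$$h^0(f^*\kappa)=h^0(\kappa)+h^0(\kappa\otimes\varepsilon)+h^0(\kappa\otimes\eta)+h^0(\kappa\otimes\eta^{-1})=2+2h^0(\kappa\otimes\eta)$$
is even, a contradiction. So $\tC'$ is smooth and $\s^2$ has no fixed points on it.

Deform $\pi$ over a small disc to coverings $\pi_t:X_t\to Y_t$ which satisfy Theorem \ref{DI} for $t\neq0$. By the local description above, the loci $V^2(\pi_t)$ form a smooth proper family of curves with a free involution. Hence part (i) of Theorem \ref{DI} also holds for $t=0$. This gives the genus and the connectedness of $\tC'$, and an isomorphism $A'\simeq A$. It commutes with $\s$ because it is induced by the inclusion $\tC'\subset\Pic^8(\tC)$.

As $Y$ is not hyperelliptic, $\Xi_A$ has finitely many singular points. If $Y'$ were hyperelliptic, the singular locus of $\Xi_{A'}$ would have positive dimension. Both statements are in \cite[\S7]{Mumford}. So $Y'$ is not hyperelliptic, and it is not trigonal because it has a free involution. The quintics $\Gamma(Y_t)$ and $\Gamma(Y_t')$ thus form two families of stable curves which are isomorphic for $t\neq0$. The isomorphism extends to $t=0$, so $\Gamma(Y')\simeq Q\cup T$.

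If $C'$ were hyperelliptic, then $Y'$ would be bielliptic and $\Gamma(Y')$ would contain a line. This is impossible, since a line meets the rest of a quintic in four points, whereas $Q$ meets $T$ in six. Hence $C'$ is a plane quartic and $\Gamma(Y')=Q'\cup T'$. The isomorphism carries $Q'$ with its six nodes to $Q$ with its six nodes, and therefore $B'\simeq B$.
\end{proof}

We obtain a rational map $\lambda:\cR_3[4]\dashrightarrow\cR_3[4]$, $[f]\mapsto[f']$.

\begin{prop}\label{same}
We have $\cP_3[4]\circ\lambda=\cP_3[4]$.
\end{prop}

\begin{proof}
By Lemmas \ref{gluing} and \ref{construction}, it is enough to show that the composition
$$B[2]\xrightarrow{\ \pi^*\ }\ker(1-\s|_A)\simeq\ker(1-\s|_{A'})\xrightarrow{\ (\pi'^*)^{-1}\ }B'[2]\simeq B[2]$$
is the identity. The surface $B$ is general, so the polarised isomorphism $B'\simeq B$ is unique up to sign. The composition is therefore canonical. It varies continuously with $f$ on a dense Zariski open set, so it commutes with the monodromy on $B[2]=\varepsilon^\perp/\langle\varepsilon\rangle$. The stabiliser of $\eta$ in $\Sp_6(\ZZ)$ contains a standard copy of $\Sp_4(\ZZ)$, so this monodromy group is $\Sp_4(\FF_2)$. An automorphism of $\FF_2^4$ commuting with all symplectic transvections preserves every line, and so it is the identity.
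\end{proof}

\begin{prop}\label{different}
The map $\lambda$ is not the identity.
\end{prop}

\begin{proof}
Suppose that $f'\simeq f$ for general $f$. Then $Y'\simeq Y$. As $\Gamma=\Gamma(Y)$ has no non-trivial automorphisms, $W^1_4(Y)$ and $W^1_4(Y')$ are isomorphic as coverings of $\Gamma$, where $\Gamma(Y')$ is identified with $\Gamma$ as in Lemma \ref{construction}. Let $W^\circ\subset W^1_4(Y)$ be the preimage of the smooth locus of $\Gamma$. The pullback of $W^1_4(Y')\to\Gamma$ to $W^\circ$ is then trivial. Every loop in $W^\circ$ deforms to the nearby curves $W^1_4(Y_t)$. So Theorem \ref{DI}(ii) implies that the double covering of $\Pic^4(Y)$ defined by $\mu$ is trivial over $W^\circ$.

Let $\Theta\subset\Pic^2(C)$ be the theta divisor, which is smooth, and consider the curve $F=\Theta\cap(\Theta+\varepsilon)$. The finite map $\rho^*:\Pic^2(C)\to\Pic^4(Y)$ sends $F$ into $W^1_4(Y)$. We check that $F$ is smooth. For $M\in F$, take non-zero sections $s_0,s_1,t_0,t_1$ of $M$, $M\otimes\varepsilon$, $K_C\otimes M^{-1}$ and $K_C\otimes M^{-1}\otimes\varepsilon$. The conormal lines of the two theta divisors at $M$ are spanned by $s_0t_0$ and $s_1t_1$. The quadric
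$$(s_0t_0)(s_1t_1)-(s_0t_1)(s_1t_0)$$
contains $Y$, so $(s_0t_0)(s_1t_1)$ is a conic of the net $\sum a_iq_i$. If the two conormal lines coincided, this conic would have rank one and would be a singular point of $T$. So $F$ is smooth.

By the Lefschetz theorem, $F$ is connected and $\pi_1(F)\to\pi_1(\Pic^2(C))$ is surjective. The covering defined by $\mu$ pulls back under $\rho^*$ to the covering defined by $\Nm_\rho\mu=\varepsilon\neq0$. This is therefore connected over $F$, and over the complement of any finite subset of $F$. But all except finitely many points of $F$ map to $W^\circ$, a contradiction.
\end{proof}

\begin{thm}\label{main34}
The Prym map
$$\cP_3[4]:\cR_3[4]\to\cA_6^{(1,1,1,1,4,4)}$$
has degree $2$ onto its image, and its fibre through a general point $[f]$ is $\{[f],\lambda[f]\}$.
\end{thm}

\begin{proof}
The map $\cP$ is generically finite. By Propositions \ref{same} and \ref{different}, $\lambda$ is therefore dominant and induces a non-trivial automorphism of the finite field extension $\CC(\cR)/\CC(\cN)$.

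There is only one boundary divisor of type $(\mathrm I_2)$. To see this, let $c\in H_1(C,\ZZ)$ be the class of a non-separating vanishing cycle, and describe the covering by a surjection $\varphi:H_1(C,\ZZ)\to\ZZ/4$. The type is $(\mathrm I_2)$ exactly when $\varphi(c)=2$ and $\varphi(c^\perp)=\{0,2\}$. This means that $\varphi=\langle\,\cdot\,,c+2x\rangle$ for some $x\in H_1(C,\ZZ/2)$ with $\langle c,x\rangle=1$. The mapping classes fixing the vanishing cycle act transitively on these $x$. We call the resulting irreducible divisor $\Delta$.

The closure of $\tP(\cH)$ is a prime divisor of the normal sixfold $\cN$, and it defines a discrete valuation $v$ of $\CC(\cN)$. Since $\tR$ is normal and $\tP$ is proper, the extensions of $v$ to $\CC(\cR)$ correspond to the prime divisors of $\tR$ dominating this divisor. The degree of $\tP$ is the sum of their local degrees, each being the product of the ramification index and the residue degree. By Lemma \ref{interior} and Proposition \ref{boundary}, the only candidates are the closure of $\cH$ and $\Delta$. By Proposition \ref{local} and Lemma \ref{interior}, the first has local degree one.

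The automorphism $\lambda$ permutes the extensions of $v$ and preserves their local degrees. It cannot fix an extension of local degree one, because $\CC(\cN)$ is dense in the corresponding completion of $\CC(\cR)$. So $\lambda$ sends $\cH$ to $\Delta$, which also has local degree one. Hence $\deg\tP=2$.
\end{proof}

\begin{rem}\label{open}
The wording of \cite[Conjecture 1]{BNOS} can also be read as asking for injectivity at every point. Theorem \ref{main34} disproves this stronger form as well, and it provides an example of non-injectivity with $g\geq3$ and $d\geq4$, where none was known in \cite[\S4]{BS}. We do not prove the stronger form for the other pairs: our argument controls only the fibres of $\tP$ near a very general point of $\cH$.
\end{rem}

\begin{thebibliography}{BNOS25}

\bibitem[ACGH85]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

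\bibitem[Bea77]{Beauville} A. Beauville, Prym varieties and the Schottky problem, \emph{Invent. Math.} 41 (1977), 149--196.

\bibitem[BL04]{BL} C. Birkenhake, H. Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem[BNOS25]{BNOS} P. Bor\'owka, J.C. Naranjo, A. Ortega, A. Shatsila, Finiteness and injectivity of Prym maps for cyclic coverings, arXiv:2510.01330.

\bibitem[Bor72]{Borel} A. Borel, Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem, \emph{J. Differential Geom.} 6 (1972), 543--560.

\bibitem[Bru08]{Bruin} N. Bruin, The arithmetic of Prym varieties in genus 3, \emph{Compos. Math.} 144 (2008), 317--338.

\bibitem[BS26]{BS} P. Bor\'owka, A. Shatsila, Generic Prym-Torelli theorem for cyclic coverings, arXiv:2611.40838.

\bibitem[Don92]{Donagi} R. Donagi, The fibers of the Prym map, \emph{Contemp. Math.} 136 (1992), 55--125.

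\bibitem[DS81]{DS} R. Donagi, R. Smith, The structure of the Prym map, \emph{Acta Math.} 146 (1981), 25--102.

\bibitem[Fab88]{Faber} C. Faber, Prym varieties of triple cyclic covers, \emph{Math. Z.} 199 (1988), 61--79.

\bibitem[FS82]{FS} R. Friedman, R. Smith, The generic Torelli theorem for the Prym map, \emph{Invent. Math.} 67 (1982), 473--490.

\bibitem[H\"or11]{Horing} A. H\"oring, Geometry of Brill-Noether loci on Prym varieties, arXiv:1103.1053.

\bibitem[Iza95]{Izadi} E. Izadi, The geometric structure of $\cA_4$, the structure of the Prym map, double solids and $\Gamma_{00}$-divisors, \emph{J. Reine Angew. Math.} 462 (1995), 93--158.

\bibitem[LNR21]{LNR} M. Lahoz, J.C. Naranjo, A. Rojas, Geometry of Prym semicanonical pencils and an application to cubic threefolds, arXiv:2106.08683.

\bibitem[LO11]{LO} H. Lange, A. Ortega, Prym varieties of cyclic coverings, \emph{Geom. Dedicata} 150 (2011), 391--403.

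\bibitem[Mum74]{Mumford} D. Mumford, Prym varieties I, in \emph{Contributions to analysis}, Academic Press, 1974, 325--350.

\bibitem[NOPS25]{NOPS} J.C. Naranjo, A. Ortega, G.P. Pirola, I. Spelta, Families of simple Jacobians with many automorphisms, \emph{Algebr. Geom.} 12 (2025), 869--887.

\bibitem[NOS23]{NOS} J.C. Naranjo, A. Ortega, I. Spelta, Cyclic coverings of genus 2 curves of Sophie Germain type, arXiv:2306.02147.

\bibitem[Sha25]{Sha25} A. Shatsila, On the Prym map of degree 4 cyclic covers of hyperelliptic curves, arXiv:2508.20838.

\bibitem[Sha26]{Sha26} A. Shatsila, Theta-duality and Prym-Torelli for cyclic covers of hyperelliptic curves, arXiv:2609.14135.

\bibitem[Wel85]{Welters} G. Welters, A theorem of Gieseker-Petri type for Prym varieties, \emph{Ann. Sci. \'Ecole Norm. Sup.} 18 (1985), 671--683.

\end{thebibliography}

\end{document}
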